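\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfC}{{\sf C}}
\newcommand{\sft}{{\sf t}}
\newcommand{\sfw}{{\sf w}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Leb}{\mathcal L}
\renewcommand{\d}{{\rm d}}
\renewcommand{\div}{{\rm div}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lipa}{{\rm lip}_a}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\CAT}{{\sf CAT}}
\newcommand{\Fl}{{\sf Fl}}
\newcommand{\KS}[1]{{\sf KS}^p_{#1}}
\newcommand{\eps}{\varepsilon}
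\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Directional energy along rough vector fields and universally infinitesimally Hilbertian targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gigli and Tyulenev proved the parallelogram identity for the directional energies, along Sobolev vector fields, of maps from $\RCD(K,\infty)$ spaces to universally infinitesimally Hilbertian spaces. We remove both the curvature bound and the regularity of the fields, and we show that the resulting statement characterizes the targets: a complete separable metric space is universally infinitesimally Hilbertian if and only if the identity holds along bounded divergence free vector fields on a cube of $\R^3$.

For Sobolev vector fields the converse is false. We build a compact target which is not universally infinitesimally Hilbertian, but for which the identity holds on every $\RCD(K,\infty)$ source. The proof rests on a dimension free estimate, in total variation, for the action of Regular Lagrangian Flows on the heat kernel.
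\end{abstract}

\tableofcontents

\section{Introduction}
In \cite{KS93} Korevaar and Schoen measured the derivative $|\d u(Z)|$ of a metric-valued map $u$ by following $u$ along the flow of a Lipschitz vector field $Z$. For $\CAT(0)$ targets they proved the parallelogram identity
\begin{equation}\label{eq:par}
|\d u(Z_1+Z_2)|^2+|\d u(Z_1-Z_2)|^2=2\big(|\d u(Z_1)|^2+|\d u(Z_2)|^2\big),
\end{equation}
which allows one to speak of the pullback of the metric through $u$. Gigli and Tyulenev \cite[Theorem 4.25]{GT} extended \eqref{eq:par} to a non-smooth setting, under two kinds of assumptions. The source is an $\RCD(K,\infty)$ space and the fields are \emph{regular}, meaning that they are bounded, Sobolev and with divergence bounded from below, so that they have Regular Lagrangian Flows. The target $\Y$ is \emph{universally infinitesimally Hilbertian}, meaning that $W^{1,2}(\Y,\sfd_\Y,\mu)$ is Hilbert for every measure $\mu$.

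This last class contains locally $\CAT(\kappa)$ spaces \cite{DMGPS}, sub-Riemannian manifolds \cite{LLP}, Alexandrov spaces and $\RCD(K,N)$ spaces \cite{NPS}. Its members have the property (ET) of Lytchak--Wenger \cite{LW17}, which is \eqref{eq:par} for Sobolev maps on the disc, see \cite[Theorem A.1]{NPS}. Lytchak--Soultanis \cite{LS26} proved the converse for metric surfaces; as they point out, it fails in general because of the sub-Finsler Heisenberg group.

Here we ask which of the assumptions in \cite{GT} are needed, and whether the one on the target is necessary. We prove the following.
\begin{itemize}
\item[i)] \emph{No curvature bound and no regularity are needed.} We define $|\d u(Z)|$ by integration by parts, for any metric measure space and any locally integrable vector field with locally integrable divergence. The identity \eqref{eq:par} holds in this generality if $\Y$ is universally infinitesimally Hilbertian, see Theorem \ref{thm:main}. For regular fields the definition agrees with that of \cite{GT}, for every $p\in(1,\infty)$, see Proposition \ref{prop:link}.
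\item[ii)] \emph{The assumption on the target is then necessary, already on $\R^3$.} If $\Y$ is not universally infinitesimally Hilbertian, \eqref{eq:par} fails for some map from the unit cube of $\R^3$ to $\Y$ and some bounded divergence free fields, see Proposition \ref{prop:r3}.
\item[iii)] It fails as well on a fixed infinite dimensional flat torus, which is a compact $\RCD(0,\infty)$ space. In that example $|\d u(Z)|$ is the speed of $u$ along \emph{every} flow of $Z$ with bounded compression, see Proposition \ref{prop:torus}.
\item[iv)] \emph{For regular fields the assumption is not necessary.} There is a compact space $\Y$ which is not universally infinitesimally Hilbertian and such that \eqref{eq:par} holds for all $\RCD(K,\infty)$ sources, regular fields and maps into $\Y$, see Theorem \ref{thm:reg}.
\end{itemize}

We add some comments on these results and on the origin of the ideas. The definition in $(i)$ is a directional version of the approach by post-composition, see \cite{Amb90}, \cite{GPS20}. It is linear in $Z$ by construction, so the Trotter--Kato formula of \cite{GT} is not needed. The duality argument which concludes the proof of $(i)$ is the one in \cite{GT}.

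If arbitrary sources are allowed, the converse of $(i)$ reduces to a known criterion \cite[Proposition 2.7]{LLP}, since one can test the identity map of $\Y$. The content of $(ii)$ and $(iii)$ is that one flat source, with its own volume measure, detects every non-Hilbertian target. For $(ii)$ we encode the points of $\Y$ in one coordinate and update the code in the gaps of a fat Cantor set. Dyadic rearrangements of this type go back to \cite{Aiz78}, \cite{Dep03}, and derivatives carried by a Cantor set appear in \cite{ABC14}.

By $(iii)$ and $(iv)$, it is the Sobolev regularity of the fields which decides whether the converse holds on $\RCD(K,\infty)$ spaces. To get $(iv)$ we strengthen the commutator estimate of Ambrosio--Trevisan \cite{AT14} to an estimate in total variation. It says that the heat kernel is almost invariant under the flows, a property close to the weak compactness of Ozawa--Popa \cite{OP10}. It follows that a pair of regular flows can be imitated by a finite automaton along arbitrarily long reduced words. The space $\Y$ is built from Bernoulli shifts of the free group in such a way that this is impossible for maps of rank two.

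Two questions are not settled here. We do not describe the exact class of targets for which \eqref{eq:par} holds along regular fields: by $(iv)$ it is strictly larger than the one in \cite{GT}. Also, we do not decide whether $\R^3$ can be replaced by $\R^2$ in $(ii)$.

\section{Preliminaries}
\subsection{Sobolev calculus and vector fields}
Metric spaces are complete and separable, and their reference measures are Borel and finite on bounded sets. We write $\Lip_b$ and $\Lip_{bs}$ for the Lipschitz functions which are bounded and which have bounded support, and $\lipa f(x):=\inf_{r>0}\Lip(f|_{B_r(x)})$. For $f\in\Lip_{bs}(\Y)$ the minimal weak upper gradient in $W^{1,2}(\Y,\sfd_\Y,\mu)$ satisfies $|Df|\le\lipa f$, and by \cite{AGS13}
\begin{equation}\label{eq:dens}
\text{there is $(f_n)\subset\Lip_{bs}(\Y)$ with $f_n\to f$ and $\lipa f_n\to|Df|$ in $L^2(\mu)$.}
\end{equation}
The space $W^{1,2}(\Y,\sfd_\Y,\mu)$ is Hilbert if and only if $|D(f+g)|^2+|D(f-g)|^2=2|Df|^2+2|Dg|^2$ holds $\mu$-a.e.\ for all Sobolev $f,g$, see \cite[Proposition 2.3.17]{Gig18}.

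Let $(\X,\sfd,\mm)$ be a metric measure space and $\Omega\subset\X$ open. A subset of $\Omega$ is \emph{well contained} if it is bounded and has positive distance from $\X\setminus\Omega$. We denote by $\Lip_0(\Omega)$ the Lipschitz functions with well contained support, and by $L^1_{loc}(\Omega)$ the functions integrable on well contained sets. The next notion comes from \cite{DM14}.
\begin{definition}[Vector fields with divergence]
A vector field with divergence on $\Omega$ is a linear map $Z:\Lip_0(\Omega)\to L^1(\Omega)$ obeying the Leibniz rule, for which there are $g,\div Z\in L^1_{loc}(\Omega)$ with
\[
|Z\varphi|\le g\,\lipa\varphi\quad\mm\text{-a.e.},\qquad\int Z\varphi\,\d\mm=-\int\varphi\,\div Z\,\d\mm\qquad\forall\varphi\in\Lip_0(\Omega).
\]
The least such $g$ is denoted $|Z|$, and we put $\div(\varphi Z):=Z\varphi+\varphi\,\div Z$.
\end{definition}
Such a $Z$ is local, hence acts on all Lipschitz functions. It obeys the chain rule, and $|Z|$ is the essential supremum of $Z\varphi$ over $1$-Lipschitz $\varphi$. We need the following two results.
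\begin{proposition}[{\cite[Proposition 2.7]{LLP}}]\label{prop:LLP}
If $W^{1,2}(\Y,\sfd_\Y,\mu)$ is not Hilbert, there are vector fields $b_1,b_2$ on $(\Y,\sfd_\Y,\mu)$, with $|b_i|,\div\, b_i\in L^2(\mu)$, such that $|b_1+b_2|^2+|b_1-b_2|^2\neq2|b_1|^2+2|b_2|^2$ on a set of positive measure.
\end{proposition}
\begin{theorem}[Superposition principle, {\cite[Theorem 7.1]{AT14}}]\label{thm:sup}
Let $\nu$ be a Borel probability measure on $\R^\N$, and let $c^k$ be bounded Borel functions with $\int\sum_kc^k\partial_k\Phi\,\d\nu=0$ for all $\Phi\in C^1_b$ depending on finitely many coordinates. Then there is a probability measure on $C([0,1],\R^\N)$, with all time marginals equal to $\nu$, concentrated on curves whose components are absolutely continuous and solve $(\gamma^k)'=c^k(\gamma)$.
\end{theorem}
A sequence of $1$-Lipschitz functions $f_j\in\Lip_b(\Y)$ is \emph{norming} if $\sfd_\Y(y,y')=\sup_j|f_j(y)-f_j(y')|$ for all $y,y'$. In this case, if all the $f_j\circ\gamma$ are Sobolev and $\sup_j|(f_j\circ\gamma)'|$ is bounded, then $\gamma$ has a Lipschitz representative and this supremum is its metric speed (see \cite[Lemma 2.13]{GT}).

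\subsection{Heat flow and Regular Lagrangian Flows}\label{se:rcd}
This material is used only in Section \ref{se:reg}. Let $\X$ be $\RCD(K,\infty)$. The heat flow $P_s$ has a symmetric Markov kernel $p_s(x,y)$ with respect to $\mm$. For $s\in(0,1]$ and $f\in L^2\cap L^\infty$ the function $P_sf$ is Lipschitz, belongs to ${\rm Test}(\X)$ and satisfies
\begin{equation}\label{eq:rp}
|\nabla P_sf|^2\le\frac cs\,P_s(f^2),\qquad c=c(K),
\end{equation}
see \cite{AGS14}, \cite{AGMR15}. Also, $\|\nabla P_sf\|_2\le s^{-1/2}\|f\|_2$ for $f\in L^2$, and by \cite[Corollary 3.3.9]{Gig18}
\begin{equation}\label{eq:hess}
\|{\rm Hess}\,\phi\|_2^2\le\|\Delta\phi\|_2^2+|K|\,\|\nabla\phi\|_2^2\qquad\forall\phi\in D(\Delta).
\end{equation}
Tensors are measured in the Hilbert--Schmidt norm.

As in \cite{GT}, $Z$ is \emph{regular} if $Z\in L^\infty\cap W^{1,2}_C(T\X)$, $\div Z\in L^2$ and $\ell:=\|(\div Z)^-\|_\infty<\infty$. If $V$ is regular, or $V=\nabla\phi$ with $\phi\in D(\Delta)$, then for $f,g\in{\rm Test}(\X)$
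\begin{equation}\label{eq:sym}
\int Vf\,\Delta g+Vg\,\Delta f\,\d\mm=\int\div V\,\la\nabla f,\nabla g\ra-2\nabla^{\rm sym}V(\nabla f,\nabla g)\,\d\mm.
\end{equation}
For bounded $V$ this follows by integrating by parts and using the Leibniz rule for $\la V,\nabla f\ra$ and $\la V,\nabla g\ra$. For $V=\nabla\phi$ it follows from \eqref{eq:hess} and the density of test functions in $D(\Delta)$.

A regular field has a Regular Lagrangian Flow $\Fl_t=\Fl^Z_t$, see \cite{AT14} and \cite[Theorem 2.18]{GT}. Its curves have speed at most $\|Z\|_\infty$, it satisfies $(\Fl_t)_*\mm\le e^{\ell t}\mm$, and $t\mapsto g\circ\Fl_t$ is continuous in $L^p$ for $g\in L^p$, $p<\infty$. For $\rho\in L^1\cap L^\infty$, the density $\rho_t$ of $(\Fl_t)_*(\rho\mm)$ solves
\begin{equation}\label{eq:ce}
\int\chi\rho_t\,\d\mm=\int\chi\rho\,\d\mm+\int_0^t\!\!\int\rho_r\,Z\chi\,\d\mm\,\d r\qquad\forall\chi\in W^{1,2}(\X).
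\end{equation}

Let $p\in(1,\infty)$. By \cite[Theorem 4.5]{GT}, a map $u\in L^p(\Omega,\Y)$ is in the Korevaar--Schoen space $\KS Z(\Omega,\Y)$ if and only if there is $H\in L^p(\Omega)$ such that on every well contained set $C$
\begin{equation}\label{eq:ks}
\sfd_\Y(u\circ\Fl_s,u\circ\Fl_t)\le\int_s^tH\circ\Fl_r\,\d r\quad\mm\text{-a.e.},\qquad0\le s\le t<\sfd(C,\X\setminus\Omega)/\|Z\|_\infty.
\end{equation}
The least such $H$ is the quantity called $|\d u(Z)|$ in \cite{GT}; for the moment we denote it $|\d u(Z)|_{\sf KS}$. For a.e.\ $x$ the curve $t\mapsto u(\Fl_t(x))$ has, on the above interval, an absolutely continuous representative with speed $|\d u(Z)|_{\sf KS}(\Fl_t(x))$. At each fixed time the representative equals $u(\Fl_t(x))$ for a.e.\ $x$.

\section{Directional Sobolev maps without flows}
\subsection{The space $W_Z(\Omega,\Y)$}
Let $Z$ be a vector field with divergence on an open subset $\Omega$ of a metric measure space. A function $h\in L^\infty(\Omega)$ has \emph{weak derivative} $Zh\in L^1_{loc}(\Omega)$ if
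\[
\int\varphi\,Zh\,\d\mm=-\int h\,\div(\varphi Z)\,\d\mm\qquad\forall\varphi\in\Lip_0(\Omega).
\]
\begin{definition}[The space $W_Z$ and the quantity $|\d u(Z)|$]
A Borel map $u:\Omega\to\Y$ belongs to $W_Z(\Omega,\Y)$ if there is $G\in L^1_{loc}(\Omega)$ such that, for all $f\in\Lip_b(\Y)$, the weak derivative $Z(f\circ u)$ exists and
\begin{equation}\label{eq:def}
|Z(f\circ u)|\le G\,\lipa f\circ u\qquad\mm\text{-a.e.}
\end{equation}
In this case $|\d u(Z)|:=\esssup\{Z(f\circ u):f\in\Lip_b(\Y),\ \Lip(f)\le1\}$.
\end{definition}
The use of $\lipa f$ rather than $\Lip(f)$ builds the chain rule into the definition. For rough fields the chain rule is not automatic, see \cite{CGSW}.
\begin{proposition}[Basic properties]
The function $|\d u(Z)|$ is the least $G\geq0$ for which \eqref{eq:def} holds, and it can be computed using only $f\in\Lip_{bs}(\Y)$. If $u\in W_{Z_1}\cap W_{Z_2}(\Omega,\Y)$ and $Z=\alpha_1Z_1+\alpha_2Z_2$ with $\alpha_i\in\R$, then $u\in W_Z(\Omega,\Y)$,
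\[
Z(f\circ u)=\alpha_1Z_1(f\circ u)+\alpha_2Z_2(f\circ u)\quad\text{and}\quad|\d u(Z)|\le|\alpha_1||\d u(Z_1)|+|\alpha_2||\d u(Z_2)|.
\]
\end{proposition}
\begin{proof}
If $f=g$ on an open ball $U$, then \eqref{eq:def} gives $Z(f\circ u)=Z(g\circ u)$ a.e.\ on $u^{-1}(U)$. Choose $g\in\Lip_{bs}(\Y)$ extending $f|_U$ with $\Lip(g)$ arbitrarily close to $\Lip(f|_U)$, and let $U$ vary in a countable base. This proves the first sentence. The rest follows from the linearity of $Z\mapsto\div(\varphi Z)$.
\end{proof}

\subsection{The parallelogram identity}
Let $\T:=\R/\mathbb Z$. We denote by $\T^\infty$ the space $\T^\N$ with the distance $(\sum_n4^{-n}\sfd_\T^2(x_n,x_n'))^{1/2}$ and the Haar measure. It is a measured Gromov--Hausdorff limit of flat tori, hence $\RCD(0,\infty)$ by \cite{AGS14}.
\begin{theorem}[Characterization of the targets]\label{thm:main}
For a complete and separable metric space $\Y$ the following are equivalent:
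\begin{itemize}
\item[a)] $\Y$ is universally infinitesimally Hilbertian.
\item[b)] The identity \eqref{eq:par} holds a.e.\ for every open subset $\Omega$ of a metric measure space, all vector fields with divergence $Z_1,Z_2$ on $\Omega$ and every $u\in W_{Z_1}\cap W_{Z_2}(\Omega,\Y)$.
\item[c)] The same holds when $\Omega=(0,1)^3\subset\R^3$ with the Lebesgue measure, the $Z_i$ are bounded and divergence free, and the $|\d u(Z_i)|$ are bounded.
\item[d)] The same holds when $\Omega=\T^\infty$, the $Z_i$ are bounded and divergence free, and the $|\d u(Z_i)|$ are bounded.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly $(b)$ implies $(c)$ and $(d)$. The implications $(d)\Rightarrow(a)$ and $(c)\Rightarrow(a)$ are Propositions \ref{prop:torus} and \ref{prop:r3} below.

\step{$\mathbf{(a)\Rightarrow(b)}$} Put $G:=1+|\d u(Z_1)|+|\d u(Z_2)|$. Using an exhaustion of $\Omega$, pick $\varrho\in L^1(\Omega)$ such that $\varrho/G$ is bounded below by a positive constant on each well contained set. Let $\mu:=u_*(\varrho\mm)$, and compute minimal weak upper gradients on $\Y$ with respect to $\mu$.

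Let $Z$ be a linear combination of $Z_1,Z_2$ and $f\in\Lip_{bs}(\Y)$. Take $f_n$ as in \eqref{eq:dens} and let $\tilde f_n$ be its truncation at the levels $\pm\sup|f|$. For $\varphi\in\Lip_0(\Omega)$, dominated convergence and the choice of $\varrho$ give
\[
\Big|\int\varphi\,Z(f\circ u)\Big|=\lim_n\Big|\int\varphi\,Z(\tilde f_n\circ u)\Big|\le\lim_n\int|\varphi||\d u(Z)|\,\lipa f_n\circ u=\int|\varphi||\d u(Z)|\,|Df|\circ u.
\]
Hence $|Z(f\circ u)|\le|\d u(Z)|\,|Df|\circ u$ a.e. We deduce that
\begin{equation}\label{eq:dual}
|\d u(Z)|^2=\esssup_{f\in\Lip_{bs}(\Y)}\big(2Z(f\circ u)-|Df|^2\circ u\big).
\end{equation}
Indeed $\ge$ is Young's inequality, and $\le$ is obtained by testing with rational multiples of $1$-Lipschitz functions. Now add \eqref{eq:dual} for $Z_1+Z_2$ and for $Z_1-Z_2$, with test functions $f$ and $g$. Put $f_1:=(f+g)/2$ and $f_2:=(f-g)/2$. By $(a)$ we have $|Df|^2+|Dg|^2=2|Df_1|^2+2|Df_2|^2$, so the sum equals
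\[
2\esssup_{f_1,f_2\in\Lip_{bs}(\Y)}\ \sum_{i=1}^2\big(2Z_i(f_i\circ u)-|Df_i|^2\circ u\big)=2|\d u(Z_1)|^2+2|\d u(Z_2)|^2.\qedhere
\]
\end{proof}

\section{Necessity of the assumption on the target}
In this section $\Y$ is a fixed space which is not universally infinitesimally Hilbertian.

\subsection{Two divergence free derivations}
Let $M:=\Y\times\T$, with points $w=(y,\tau)$ and the maximum distance. Let $\mathcal A$ be the algebra of functions $\Phi(g_1(y),\dots,g_n(y),\tau)$ with $\Phi$ smooth and $g_k\in\Lip_b(\Y)$.
\begin{lemma}\label{le:der}
There are a Borel probability measure $\nu$ on $M$, linear maps $D_1,D_2:\mathcal A\to L^\infty(\nu)$ obeying the chain rule, and a norming sequence $(f_j)$ on $\Y$ such that:
\begin{itemize}
\item[i)] $\int D_iF\,\d\nu=0$ for $F\in\mathcal A$, $|D_i\tau|\le1$, and $|D_if|\le\lipa f$ for $f\in\Lip_b(\Y)$.
\item[ii)] For $\alpha\in\R^2$ put $D_\alpha:=\alpha_1D_1+\alpha_2D_2$ and $N_\alpha:=\sup_j|D_\alpha f_j|$. Then $|D_\alpha f|\le N_\alpha\Lip(f)$ for $f\in\Lip_b(\Y)$.
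\item[iii)] Write $N_1,N_2,N_\pm$ for $\alpha=(1,0),(0,1),(1,\pm1)$. Then $N_+^2+N_-^2>2N_1^2+2N_2^2$ on a set of positive $\nu$-measure.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\mu,b_1,b_2$ as in Proposition \ref{prop:LLP}. Possibly passing to $b_1+b_2$ and $b_1-b_2$, we can assume that the inequality there holds with the sign $>$ on a set of positive measure. After multiplying both fields by a Lipschitz cut-off, $\varrho:=\sum_i(|b_i|+|\div\, b_i|)$ is integrable and has bounded support. Replace $\mu$ by the normalization of $\varrho\mu$ and $b_i$ by $b_i/\varrho$. The new divergence is $(\div\, b_i)/\varrho$, so now $|b_i|,|\div\, b_i|\le1$, and the strict inequality persists. Put $\nu:=\mu\otimes\Leb^1$ and
\[
D_i:=\cos(2\pi\tau)\,b_i-\frac{\sin(2\pi\tau)}{2\pi}\,(\div\, b_i)\,\partial_\tau.
\]
Integration by parts in $y$ and in $\tau$ gives $\int D_iF\,\d\nu=0$. Choose a norming sequence which realizes the essential suprema defining $|\alpha_1b_1+\alpha_2b_2|$ for all rational $\alpha$. Then $N_\alpha=|\cos(2\pi\tau)|\,|\alpha_1b_1+\alpha_2b_2|$ for all $\alpha$, and the claims follow.
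\end{proof}

\subsection{The infinite dimensional torus}
A function on $\T^\infty$ is \emph{cylindrical} if it is smooth and depends on finitely many coordinates. A curve $\gamma$ is an \emph{integral curve} of $Z$ if $\varphi\circ\gamma$ is absolutely continuous with derivative $Z\varphi\circ\gamma$ for all cylindrical $\varphi$.
\begin{proposition}\label{prop:torus}
There are divergence free fields $Z_1,Z_2$ on $\T^\infty$ with $|Z_i|\le1$, and a map $u\in W_{Z_1}\cap W_{Z_2}(\T^\infty,\Y)$ with $|\d u(Z_i)|\le1$, such that \eqref{eq:par} fails on a set of positive measure.

Moreover, let $Z$ be a linear combination of $Z_1,Z_2$, and let $\boldsymbol\pi$ be a probability measure on integral curves of $Z$ whose time marginals are at most $C\mm$. Then for $\boldsymbol\pi$-a.e.\ $\gamma$ the curve $u\circ\gamma$ has a Lipschitz representative with speed $|\d u(Z)|\circ\gamma$.
\end{proposition}
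\begin{proof}
\step{Coding} Pick $c_j\in(0,1]$ with $|c_jf_j|\le1/8$. Let $g_k:M\to\T$ be a sequence in which $\tau$ and each $c_jf_j$ (mod $1$) occur infinitely often. Let $w$ be a random point with law $\nu$. Let $\zeta_k\in\T$ be independent of $w$ and of each other, with density $1+\frac12\cos(2\pi s)$. Put $h_k:=g_k(w)+\zeta_k$. If $g$ occurs at the places $k_1<k_2<\cdots$, the law of large numbers gives
\begin{equation}\label{eq:lln}
F_n:=\frac4n\sum_{l=1}^ne^{2\pi{\rm i}h_{k_l}}\ \to\ e^{2\pi{\rm i}g(w)}\qquad\text{almost surely.}
\end{equation}
Thus $w$ is almost surely a Borel function of $(h_k)$.

The law of $(h_1,\dots,h_k)$ has a smooth positive density $q_k$. With $q_0:=1$, consider the Knothe--Rosenblatt coordinates
\[
\theta_k=\Phi_k(h_1,\dots,h_k):=\int_0^{h_k}\frac{q_k(h_1,\dots,h_{k-1},s)}{q_{k-1}(h_1,\dots,h_{k-1})}\,\d s\pmod 1.
\]
They are independent and uniform, and $(\Phi_1,\dots,\Phi_k)$ is a diffeomorphism of $\T^k$ for each $k$. The variable $V_i^k:=\sum_{l\le k}\partial_l\Phi_k(h)D_ig_l(w)$ is bounded by a constant $C_k$. Choose $n_1<n_2<\cdots$ with $\sum_k2^{-n_k}C_k\le1$. Take $\theta_k$ as the $n_k$-th coordinate of a random point of $\T^\infty$ whose other coordinates are independent and uniform. This point has law $\mm$. So $h_k$, $w$ and $V_i^k$ become functions on $\T^\infty$, and $w_*\mm=\nu$. We let $u$ be the $\Y$-component of $w$ and $Z_i:=\sum_kV_i^k\partial_{n_k}$.

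\step{Weak derivatives} For Lipschitz $\varphi$ we have $|\partial_n\varphi|\le2^{-n}\lipa\varphi$ a.e., so $|Z_i|\le1$. Let $\varphi$ be cylindrical, and freeze the $\zeta_k$ and the unused coordinates. Then $\varphi$, as a function of $w$, belongs to $\mathcal A$, and $Z_i\varphi=D_i\varphi$ by the chain rule. Lemma \ref{le:der} applied to $f\varphi$ gives
\[
\int f\circ u\ Z_i\varphi\,\d\mm=-\int\varphi\ (D_if)\circ w\,\d\mm\qquad\forall f\in\Lip_b(\Y).
\]
This extends to Lipschitz $\varphi$, by mollifying in the first $n$ coordinates, averaging in the others and letting $n\to\infty$. Hence $\div Z_i=0$, $u\in W_{Z_i}$ and $Z_i(f\circ u)=(D_if)\circ w$. For $Z=\alpha_1Z_1+\alpha_2Z_2$ we get $|\d u(Z)|=N_\alpha\circ w$, so \eqref{eq:par} fails by $(iii)$ of Lemma \ref{le:der}.

\step{Last statement} Take $g=c_jf_j$ in \eqref{eq:lln}. The functions $F_n$ are cylindrical and bounded by $4$, and $ZF_n=2\pi{\rm i}\,(D_\alpha g\circ w)F_n$. By the bound on the marginals we can pass to the limit along $\boldsymbol\pi$-a.e.\ curve. So $e^{2\pi{\rm i}g\circ w\circ\gamma}$ is Sobolev, with logarithmic derivative $2\pi{\rm i}\,D_\alpha g\circ w\circ\gamma$. Since $|g|\le1/8$, the function $f_j\circ u\circ\gamma$ is Sobolev with derivative $D_\alpha f_j\circ w\circ\gamma$. We conclude because $(f_j)$ is norming.
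\end{proof}

\subsection{The Euclidean case}
We first show how to change a real code into another one with bounded speed and bounded density, without ever losing the first code.
\begin{lemma}[Rearrangement]\label{le:route}
Let $(E,P)$ be a standard Borel space with a finite measure, let $Q,L$ be compact intervals, and let $\theta^\pm:E\to L$ be Borel with $\theta^\pm_*P\le\Leb^1$. Then there is a Borel map $(t,z,e)\mapsto\Lambda_t(z,e)$ from $[0,1]\times Q\times E$ to $Q\times L$ such that:
\begin{itemize}
\item[i)] $t\mapsto\Lambda_t(z,e)$ is $12|L|$-Lipschitz and goes from $(z,\theta^-(e))$ to $(z,\theta^+(e))$.
\item[ii)] $(\Lambda_t)_*(\Leb^1|_Q\otimes P)\le2\Leb^2$ for every $t$.
\item[iii)] For some Borel function $R$ we have $\theta^-(e)=R(t,\Lambda_t(z,e))$ for a.e.\ $(t,z,e)$.
\end{itemize}
\end{lemma}
\begin{proof}
Divide $L$ into $2^n$ equal intervals and let $J_n(e)$ be the one containing $\theta^+(e)$. For such an interval $J$ put $F_J(a):=P(\theta^+\in J,\ \theta^-\le a)$. Define
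\[
\theta^{(-1)}:=\theta^-,\qquad\theta^{(n)}:=\inf J_n+F_{J_n}(\theta^-)\in\overline{J_n},\quad n\ge0.
\]
We pass from $\theta^{(n-1)}$ to $\theta^{(n)}$ in a time $2^{-n-1}$. For $n\ge1$ we divide $Q$ into equal intervals of length at most $2^{-n}|L|$ and make three moves of equal duration, each linear in time:
\begin{itemize}
\item[1)] we contract each of these intervals onto its left or right half, according to whether $J_n(e)$ is the left or right half of $J_{n-1}(e)$;
\item[2)] we move the second coordinate from $\theta^{(n-1)}(e)$ to $\theta^{(n)}(e)$;
\item[3)] we undo the first move.
\end{itemize}
For $n=0$ we only make the second move. Displacements are at most $2^{1-n}|L|$ and $\theta^{(n)}\to\theta^+$, so $(i)$ holds.

On the class $\{J_n=J\}$, the second coordinate during the $n$-th step is $G_t(\theta^-)$. Here $G_t$ is continuous and $G_t(b)-G_t(a)\ge F_J(b)-F_J(a)$ for $a<b$. Now $F_J$ is the continuous distribution function of $\theta^-$ on this class. Hence, on this class, $G_t(\theta^-)$ has density at most $1$ and determines $\theta^-$ almost surely.

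During the second move, the second coordinate almost surely identifies $J_{n-1}$. The first coordinate, which has density at most $2$, tells which half of it is $J_n$. This gives $(ii)$ and $(iii)$ at these times. During the other two moves the second coordinate is $\theta^{(n-1)}$ or $\theta^{(n)}$. It has density at most $1$ and determines $\theta^-$ by itself, while the first coordinate has density at most $2$ given $e$.
\end{proof}

\begin{proposition}\label{prop:r3}
There are bounded divergence free fields $Z_1,Z_2$ on $\Omega=(0,1)^3$, and $u\in W_{Z_1}\cap W_{Z_2}(\Omega,\Y)$ with $|\d u(Z_i)|\in L^\infty$, such that \eqref{eq:par} fails on a set of positive measure on which $Z_1,Z_2$ are linearly independent.
\end{proposition}
\begin{proof}
By a linear change of variables we can work on $\Omega:=(0,1)^2\times(0,3)$. Fix $\eta\in(0,1)$ such that $M_\eta:=\{N_+^2+N_-^2-2N_1^2-2N_2^2\ge\eta\}$ has $\nu$-measure at least $\eta$, and fix $0<\eps<\eta^2/16$.

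\step{Curves in $M$} Embed $M$ in $\R^\N$ by $(\cos2\pi\tau,\sin2\pi\tau,f_1,f_2,\dots)$ and apply Theorem \ref{thm:sup} to $D_i$. At rational times almost all the resulting curves lie in the image of $M$. As $(f_j)$ is norming, on these times they are $1$-Lipschitz as curves in $M$, so they extend by completeness. We obtain a probability measure on $1$-Lipschitz curves $\gamma_t=(y_t,\tau_t)$, with all time marginals equal to $\nu$, such that almost surely
\begin{equation}\label{eq:vel}
(f_j\circ y)'_t=D_if_j(\gamma_t),\qquad|\dot y_t|=N_i(\gamma_t)\qquad\text{for a.e.\ }t.
\end{equation}
We add an independent variable $d$, uniform in $[0,1)$ and constant in time. Let $(E_i,P_i)$ be the resulting non-atomic probability space of pairs $e=(\gamma,d)$. Put $\bar M:=M\times[0,1)$ and $\bar\nu:=\nu\otimes\Leb^1$.

\step{Partitions and a Cantor set} Let $\xi_0=\{M\},\xi_1,\xi_2,\dots$ be finite Borel partitions of $M$ which refine each other, separate points and have $\nu$-null boundaries. Let $R_k(\delta)$ be the set of points at distance at most $\delta$ from the complement of their atom of $\xi_k$. Then $\nu(R_k(\delta))\to0$ as $\delta\to0$. So we can choose $\delta_0=1/2,\delta_1,\delta_2,\dots$, with $\delta_{k-1}/\delta_k$ an integer at least $2$, such that
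\begin{equation}\label{eq:bad}
\nu(p\cap R_k(\delta_k))\le\eps2^{-k}\nu(p)\qquad\forall p\in\xi_{k-1},\ k\geq1.
\end{equation}
Call $[0,1]$ the cell of level $0$. Split each cell of level $k-1$ into $\delta_{k-1}/\delta_k$ equal closed \emph{cells} of level $k$, separated by open \emph{gaps} of level $k$. These gaps have a common length $\iota_k$, chosen so that their total length is $2^{-k-1}$. Let $\sfC_k$ be the union of the cells of level $k$, $\sfC:=\bigcap_k\sfC_k$ and $\sft(x):=\Leb^1(\sfC\cap[0,x])$. Then $\sft$ maps each cell of level $k$ onto an interval of length $\delta_k$.

Finally choose integers $n_0<n_1<\cdots$ with $2^{-n_{k-1}}\le2^{-k}\iota_k$. Let $\bar\xi_k$ be the partition of $\bar M$ which is the product of $\xi_k$ and of the dyadic partition of mesh $2^{-n_k}$.

\step{The code of a point} We assign to each $a\in\bar\xi_k$ a half-open interval $L_a$ of length $(1+2^{1-k})\bar\nu(a)$. For $k=0$ these intervals partition $[0,3)$. For $p\in\bar\xi_{k-1}$, the interval $L_p$ is the disjoint union of the $L_a$ with $a\subset p$ and of two \emph{private} intervals $L_p^1,L_p^2$, each of length $2^{-k}\bar\nu(p)$. Notice that
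\begin{equation}\label{eq:lane}
|L_p|\le3\cdot2^{-k}\iota_k\qquad\forall p\in\bar\xi_{k-1}.
\end{equation}
The set ${\sf F}:=\bigcap_k\bigcup_{a\in\bar\xi_k}L_a$ has measure $1$ and misses all private intervals. If the atoms $a_k\in\bar\xi_k$ containing $\bar w\in\bar M$ all have positive measure, let $\Psi(\bar w)$ be the point of $\bigcap_k\overline{L_{a_k}}$. Since $\bar\nu(a)\le|L_a|$ and $\max_{a\in\bar\xi_k}|L_a|\to0$, we have $\Psi_*\bar\nu\le\Leb^1$. In particular $\Psi$ almost surely avoids the endpoints of the intervals. Hence $\Psi$ is injective off a null set and $\Psi_*\bar\nu=\Leb^1|_{\sf F}$. For $\theta\in{\sf F}$ we let $w(\theta)$ be the $M$-component of $\Psi^{-1}(\theta)$.

\step{The code of a curve} Say that $e=(\gamma,d)\in E_i$ is \emph{tame} on a cell $Q$ of level $k$ if, for each $j\le k$, the set $\gamma(\sft(Q_j))$ lies in a single atom of $\xi_j$. Here $Q_j\supset Q$ is the cell of level $j$. In this case $\gamma(\sft(Q))\times\{d\}$ lies in an atom of $\bar\xi_k$, which we call the atom of $e$ on $Q$. After discarding a null set of $e$'s, all such atoms have positive measure.

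Let $Q$ have level $k\ge1$ and let $p\in\bar\xi_{k-1}$. Let $E_{Q,p}$ be the set of $e$'s which are tame on $Q_{k-1}$, with atom $p$, but not tame on $Q$. For these $e$, at the first time of $\sft(Q)$ the curve is in $R_k(\delta_k)$. So \eqref{eq:bad} gives $P_i(E_{Q,p})\le\eps2^{-k}\bar\nu(p)\le|L_p^i|$. Since $P_i$ is non-atomic, we can fix a Borel map $E_{Q,p}\to L_p^i$ which is injective off a null set and whose image measure is at most $\Leb^1$.

For $x\in\sfC$ we now define $\theta_i(x,e)$. If $e$ is tame on all cells containing $x$, it is $\Psi(\gamma_{\sft(x)},d)$. Otherwise $e\in E_{Q,p}$ for exactly one pair $(Q,p)$ with $x\in Q$, and it is the value at $e$ of the map just fixed. The following properties come from the construction.
\begin{itemize}
\item[1)] For each $x\in\sfC$ the law of $\theta_i(x,\cdot)$ is at most $\Leb^1$ and gives mass at least $1-\eps$ to ${\sf F}$. The rest of it lies in the intervals $L_p^i$.
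\item[2)] There is a Borel map $U_i$ such that for each $x\in\sfC$ we have $y_{\sft(x)}=U_i(x,\theta_i(x,e))$ for a.e.\ $e$. For $\theta\in{\sf F}$, $U_i(x,\theta)$ is the $\Y$-component of $w(\theta)$.
\item[3)] Let $Q$ be a cell of level $k-1$. If $e$ is tame on $Q$ with atom $p$, then $\theta_i(\cdot,e)$ maps $\sfC\cap Q$ into $\overline{L_p}$. Otherwise it is constant on $\sfC\cap Q$, with value outside $\bigcup_{p\in\bar\xi_{k-1}}L_p$.
\end{itemize}
Suppose that $k$ is the first level at which $x,x'\in\sfC$ lie in different cells. Then $|x-x'|\ge\iota_k$, so $(3)$ and \eqref{eq:lane} give
\begin{equation}\label{eq:slope}
|\theta_i(x,e)-\theta_i(x',e)|\le3\cdot2^{-k}|x-x'|.
\end{equation}

\step{Curves in $\R^3$} For $z\in\sfC$ and $e\in E_1$ we define a curve $[0,1]\ni x\mapsto\Gamma_1(x,z,e)$ with first coordinate $x$. For $x\in\sfC$ it is $(x,z,\theta_1(x,e))$. Let $I=(x^-,x^+)$ be a gap of level $k$, inside the cell $Q$ of level $k-1$. If $e$ is not tame on $Q$, we keep the last two coordinates constant on $I$. On the set of $e$'s which are tame on $Q$ with atom $p$, we move the last two coordinates by Lemma \ref{le:route}, with time rescaled to $I$. We apply the lemma to $\theta^\pm=\theta_1(x^\pm,\cdot)$, to the interval $\overline{L_p}$ and to the cell of level $k$ containing $z$. The curves $\Gamma_2$ are defined in the same way from $E_2$, exchanging the first two coordinates.

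By \eqref{eq:lane} and \eqref{eq:slope} these curves are uniformly Lipschitz. Put $\lambda_i:=\Leb^1|_{[0,1]}\otimes\Leb^1|_\sfC\otimes P_i$. By $(1)$, $(3)$ and Lemma \ref{le:route} we have $(\Gamma_i)_*\lambda_i\le2\Leb^3$. Since $\sft$ is constant on each gap, $(2)$ and the lemma also show that $y_{\sft(x)}$ is $\lambda_i$-a.e.\ a Borel function of $\Gamma_i(x,z,e)$.

The two families overlap only in $A:=\sfC\times\sfC\times{\sf F}$. Indeed, over $\sfC\times\sfC$ they use different private intervals. Elsewhere, the first family lies over sets $I\times\sfC_k$ and the second over sets $\sfC_j\times J$, where $I,J$ are gaps of levels $k,j$. These sets are disjoint, because $I\cap\sfC_j\ne\emptyset$ forces $j<k$, and $J\cap\sfC_k\neq\emptyset$ forces $k<j$. On $A$ the two Borel functions agree by $(2)$. Therefore there is a single Borel map $u:\Omega\to\Y$ with
\[
u(\Gamma_i(x,z,e))=y_{\sft(x)}\qquad\lambda_i\text{-a.e.},\quad i=1,2.
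\]

\step{Conclusion} Define the bounded fields $Z_i$ by $Z_i\Leb^3:=(\Gamma_i)_*(\partial_x\Gamma_i\,\lambda_i)$. For $\varphi\in\Lip_0(\Omega)$ and $f\in\Lip_b(\Y)$, integration by parts in $x$ gives
\[
\int f\circ u\ Z_i\cdot\nabla\varphi\,\d\Leb^3=\int f(y_{\sft(x)})\,\partial_x(\varphi\circ\Gamma_i)\,\d\lambda_i=-\int\varphi\circ\Gamma_i\ \one_\sfC(x)\,(f\circ y)'_{\sft(x)}\,\d\lambda_i.
\]
Thus $\div Z_i=0$, and $Z_i(f\circ u)$ is the density of the push-forward of $\one_\sfC\,(f\circ y)'_{\sft}\,\lambda_i$. Its modulus is at most $2\,\lipa f\circ u$, so $u\in W_{Z_i}(\Omega,\Y)$ and $|\d u(Z_i)|\le2$.

Let $\rho_i$ be the density of $(\Gamma_i)_*\lambda_i$ on $A$. By $(1)$ we have $\rho_i\le1$, and $\sigma:=2-\rho_1-\rho_2$ satisfies $\int_A\sigma\le2\eps|A|$. When $\Gamma_i(x,z,e)\in A$ has last coordinate $\theta$, we have $\gamma_{\sft(x)}=w(\theta)$ almost surely. So \eqref{eq:vel} and \eqref{eq:slope} give, a.e.\ on $A$,
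\[
Z_i=\rho_i\,{\rm e}_i,\qquad Z_i(f_j\circ u)=\rho_i\,D_if_j(w),\qquad|\d u(Z_i)|\le N_i(w),
\]
where ${\rm e}_i$ is the $i$-th coordinate vector. Hence $|\d u(Z_1\pm Z_2)|\ge N_\pm(w)-\sigma$. As $N_\pm\le2$, on $B:=A\cap\{w\in M_\eta\}$ the left side of \eqref{eq:par} exceeds the right side by at least $\eta-8\sigma$. Finally
\[
\int_B(\eta-8\sigma)\,\d\Leb^3\ge(\eta^2-16\eps)|A|>0.
\]
So $8\sigma<\eta$ on a subset of $B$ of positive measure. There \eqref{eq:par} fails and $\rho_1,\rho_2>0$.
\end{proof}

\section{Regular vector fields}\label{se:reg}
From now on $\X$ is an $\RCD(K,\infty)$ space.

\subsection{A commutator estimate in total variation}
For $V\in L^2(T\X)$ and $\rho,\eta\in L^1\cap L^\infty$ put
\[
B_s^V(\rho,\eta):=\int\rho\,V(P_s\eta)+\eta\,V(P_s\rho)\,\d\mm.
\]
For a single pair $(\rho,\eta)$, estimates of the following kind are due to Ambrosio--Trevisan \cite{AT14}, whose interpolation we use. We need a bound which is summable over partitions of unity.
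\begin{proposition}\label{prop:comm}
Let $Z$ be regular. There is $C=C(Z,K)$ with the following property. If $\rho_j,\eta_j\in L^1\cap L^\infty$ are finitely many functions with $|\rho_j|\le1$, $\eta_j\ge0$ and $\eta:=\sum_j\eta_j\le1$, then
\begin{equation}\label{eq:comm}
\sum_j|B_s^Z(\rho_j,\eta_j)|\le C\|\eta\|_1^{1/2}\qquad\forall s\in(0,1].
\end{equation}
Moreover $B_s^Z(\rho,\eta)\to-\int\rho\eta\,\div Z\,\d\mm$ as $s\downarrow0$, for all $\rho,\eta\in L^1\cap L^\infty$.
\end{proposition}
\begin{proof}
\step{A pointwise bound} Let $r\in(0,1]$, $v_j:=\nabla P_r\eta_j$ and $m_j:=P_r\eta_j$. For constants $a_j$ we have $(\sum a_j\eta_j)^2\le\sum a_j^2\eta_j$, so \eqref{eq:rp} gives $|\sum a_jv_j|^2\le\frac cr\sum a_j^2m_j$ a.e. This extends to measurable $a_j$ and shows that $v_j=0$ where $m_j=0$. Given a vector field $V$, the choice $a_j=\la V,v_j\ra/m_j$ yields
\[
\sum_j\frac{\la V,v_j\ra^2}{m_j}\le\frac cr|V|^2,
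\]
with $0/0:=0$. Given a $2$-tensor $S$, apply this to $V=S(\cdot,e_l)$, where $(e_l)$ is a local orthonormal basis, and sum over $l$. By Cauchy--Schwarz we obtain
\begin{equation}\label{eq:pt}
\sum_j|\la V,v_j\ra|\le\sqrt{\frac cr}\,|V|\,(P_r\eta)^{1/2},\qquad\sum_j|S(v_j,\cdot)|\le\sqrt{\frac cr}\,|S|\,(P_r\eta)^{1/2}.
\end{equation}
Notice that $(P_r\eta)^{1/2}$ and $\eta$ have $L^2$ norm at most $\|\eta\|_1^{1/2}$.

\step{Smoothing the divergence} Put $\phi:=-\int_0^sP_r(\div Z)\,\d r$ and $V:=Z-\nabla\phi$. Then $D:=\div V$ equals $P_s(\div Z)$. Writing $S:=\nabla^{\rm sym}V$ and using \eqref{eq:hess}, we have
\[
\|\nabla\phi\|_2\le C\sqrt s,\qquad\|D\|_2+\|S\|_2\le C,\qquad\|\nabla D\|_2\le C/\sqrt s.
\]
By the first bound, \eqref{eq:rp} and \eqref{eq:pt}, the estimate \eqref{eq:comm} holds for $B_s^{\nabla\phi}$.

\step{Interpolation} It remains to treat $B_s^V$. Fix $j$, write $f:=P_r\rho_j$ and $g:=P_{s-r}\eta_j$, and let $F(r):=\int f\,Vg\,\d\mm$ for $r\in(0,s)$. Integrating by parts and using \eqref{eq:sym},
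\[
F'(r)=\int\Delta f\,Vg+\Delta g\,Vf+Df\Delta g\,\d\mm=-\int2S(\nabla f,\nabla g)+f\la\nabla D,\nabla g\ra\,\d\mm.
\]
Here $Df$ is the product of $D$ and $f$. Since also $F(r)=-\int g\,(Vf+Df)\,\d\mm$, we have
\[
B_s^V(\rho_j,\eta_j)=F(0^+)-F(s^-)-\int D\,\eta_j\,P_s\rho_j\,\d\mm.
\]
Sum over $j$, using \eqref{eq:rp} for $\nabla f$ and \eqref{eq:pt} for $\nabla g$. We get
\[
\sum_j|B_s^V(\rho_j,\eta_j)|\le C\|\eta\|_1^{1/2}\Big(\|D\|_2+\int_0^s\frac{\|S\|_2}{\sqrt{r(s-r)}}+\frac{\|\nabla D\|_2}{\sqrt{s-r}}\,\d r\Big)\le C\|\eta\|_1^{1/2}.
\]

\step{The limit} If $\rho,\eta$ also belong to $W^{1,2}$, the limit follows from the Leibniz rule. The form $B_s^Z$ is symmetric, and \eqref{eq:comm} gives $|B_s^Z(\rho,\eta)|\le C\|\rho\|_\infty(\|\eta\|_\infty\|\eta\|_1)^{1/2}$. So the general case follows by approximating $\rho,\eta$ with $P_r\rho,P_r\eta$.
\end{proof}

If $\rho_t,\eta_t$ are as in \eqref{eq:ce}, then $P_{s/2}\rho_t$ and $P_{s/2}\eta_t$ are locally Lipschitz curves in $L^2$, and
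\begin{equation}\label{eq:dB}
\frac\d{\d t}\int\rho_t\,P_s\eta_t\,\d\mm=B_s^Z(\rho_t,\eta_t)\qquad\text{for a.e.\ }t.
\end{equation}
\begin{corollary}[Almost invariance of the heat kernel]\label{cor:tv}
Let $Z$ be regular. There is $C=C(Z,K)$ such that for all Borel sets $A$ of finite measure and all $s,t\in(0,1]$
\[
\int_A\int_A\big|p_s(\Fl_t(x),\Fl_t(y))-p_s(x,y)\big|\,\d\mm(x)\,\d\mm(y)\le Ct\,\mm(A)^{1/2}.
\]
\end{corollary}
\begin{proof}
The $L^1(A\times A)$ norm can be computed by testing against functions $\sum_j\rho^j(x)\eta^j(y)$, where $|\rho^j|\le\one_A$ and the $\eta^j$ are the indicators of a finite partition of $A$. The result of the test is
\[
\sum_j\int\rho^j_tP_s\eta^j_t-\rho^jP_s\eta^j\,\d\mm=\int_0^t\sum_jB_s^Z(\rho^j_r,\eta^j_r)\,\d r.
\]
Both $|\rho_r^j|$ and $\sum_j\eta_r^j$ are at most $e^\ell$, and $\|\sum_j\eta_r^j\|_1=\mm(A)$. So \eqref{eq:comm} applies.
\end{proof}

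\subsection{Link with the Korevaar--Schoen space}
The next result shows that Theorem \ref{thm:main} contains \cite[Theorem 4.25]{GT}.
\begin{proposition}\label{prop:link}
Let $Z$ be regular, $p\in(1,\infty)$ and $u\in L^p(\Omega,\Y)$. Then $u\in\KS Z(\Omega,\Y)$ if and only if $u\in W_Z(\Omega,\Y)$ and $|\d u(Z)|\in L^p(\Omega)$. In this case $|\d u(Z)|_{\sf KS}=|\d u(Z)|$, and for $f\in\Lip_b(\Y)$, with $C$ and $t$ as in \eqref{eq:ks},
\begin{equation}\label{eq:ftc}
f\circ u\circ\Fl_t-f\circ u=\int_0^tZ(f\circ u)\circ\Fl_r\,\d r\qquad\mm\text{-a.e.\ on }C.
\end{equation}
\end{proposition}
\begin{proof}
\step{From $\KS Z$ to $W_Z$} Let $\psi\in\Lip_0(\Omega)$ and $q:=-\div(\psi Z)\in L^2$. Put $v_t:=\psi_t-\psi$, with $\psi_t$ as in \eqref{eq:ce}. Then $\frac\d{\d t}\int\chi v_t=\int v_tZ\chi+\int q\chi$ for $\chi\in W^{1,2}$. As for \eqref{eq:dB}, this gives $\frac\d{\d t}\int v_tP_sv_t=B_s^Z(v_t,v_t)+2\int qP_sv_t$. Integrate in time and let $s\downarrow0$. Proposition \ref{prop:comm} yields
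\[
\|v_t\|_2^2\le\int_0^t\ell\|v_r\|_2^2+2\|q\|_2\|v_r\|_2\,\d r.
\]
So $\|v_t\|_2=O(t)$, and the equation for $v_t$ shows that $v_t/t\rightharpoonup q$ in $L^2$. For small $t$ these functions vanish outside a fixed well contained set. Hence, for $h:=f\circ u$,
\[
\int\psi\,\frac{h\circ\Fl_t-h}t\,\d\mm=\int h\,\frac{v_t}t\,\d\mm\ \to\ -\int h\,\div(\psi Z)\,\d\mm.
\]
Put $G_f:=|\d u(Z)|_{\sf KS}\,\lipa f\circ u$. On well contained sets the difference quotients of $h$ are dominated by $\frac1t\int_0^tG_f\circ\Fl_r\,\d r$, which converges to $G_f$ in $L^p$. Any of their weak limits is thus a weak derivative of $h$ bounded by $G_f$. So $u\in W_Z$ and $|\d u(Z)|\le|\d u(Z)|_{\sf KS}$.

\step{From $W_Z$ to $\KS Z$} Let $\chi\in\Lip_0(\Omega)$ and $g:=\chi\,f\circ u$, extended by zero. It has the weak derivative $Zg=\chi Z(f\circ u)+f\circ u\,Z\chi\in L^1(\X)$. For $\rho_t$ as in \eqref{eq:ce},
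\[
\frac\d{\d t}\int\rho_tP_sg=B_s^Z(\rho_t,g)-\int g\,Z(P_s\rho_t)=B_s^Z(\rho_t,g)+\int(Zg+g\,\div Z)P_s\rho_t.
\]
As $s\downarrow0$ the right side converges boundedly to $\int\rho_tZg$. Since $\rho$ and $\chi$ are arbitrary, \eqref{eq:ftc} follows. Taking differences and letting $f$ vary in a norming sequence, we get \eqref{eq:ks} with $H=|\d u(Z)|$.
\end{proof}

\subsection{Finite models for pairs of flows}
Let $T_i:E_i\to\mathcal V$, $i=1,2$, be maps defined on subsets of a set $\mathcal V$. Each $v\in E_i$ gives an \emph{edge}, made of two opposite \emph{arcs}: one from $v$ to $T_iv$ with letter $i$, and one from $T_iv$ to $v$ with letter $-i$. A path of arcs is \emph{reduced} if no letter is followed by its opposite. The next lemma is a variant of a standard mass transport argument, compare \cite{BLPS99}.
\begin{lemma}\label{le:paths}
Assume that $\mathcal V$ is a standard Borel space with a finite measure $\lambda$, and that $E_i,T_i$ are Borel. Let $\vartheta\ge1$, and let $\nu_i$ be concentrated on $E_i$, with $\nu_i\le\lambda$ and $(T_i)_*\nu_i\le\vartheta\lambda$. If $\nu_1(\mathcal V)+\nu_2(\mathcal V)>\vartheta\lambda(\mathcal V)$, there are reduced paths of every length.
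\end{lemma}
\begin{proof}
Suppose not. Let $h(e)$ be the maximal length of a reduced path starting with the arc $e$. In each edge select an arc $e$ with $h(e)\ge h(\bar e)$, where $\bar e$ is the opposite arc; in case of equality take the one with positive letter. Two selected arcs $e,e'$ with different letters cannot start at the same point. Otherwise $\bar ee'$ and $\bar e'e$ are reduced, and
\[
h(e)\ge h(\bar e)>h(e')\ge h(\bar e')>h(e).
\]
Split $E_i$ into $E_i^+$ and $E_i^-$ according to the sign of the selected letter. We have just seen that $E_1^+,E_2^+,T_1(E_1^-),T_2(E_2^-)$ are disjoint. The superlevel sets of $h$ are analytic, so after removing $\nu_i$-null sets we can assume that the $E_i^\pm$ are Borel. Then
\[
\sum_i\nu_i(\mathcal V)\le\sum_i\big(\lambda(E_i^+)+\vartheta\lambda(T_i(E_i^-))\big)\le\vartheta\lambda(\mathcal V),
\]
a contradiction.
\end{proof}

\begin{proposition}[Finite models]\label{prop:fin}
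Let $Z_1,Z_2$ be regular and $0<\mm(A)<\infty$. For all sufficiently small $t>0$ the maps $T_i:=\Fl_t^{Z_i}$ have the following property.

Let $A_i\subset A\cap T_i^{-1}(A)$ be Borel with $\mm(A\setminus A_i)\le\mm(A)/100$, and let $\kappa$ be a Borel map from $A$ to a finite set. Then there are a finite set $\mathcal S$, partially defined injections $\sigma_1,\sigma_2$ of $\mathcal S$ and an extension of $\kappa$ to $A\sqcup\mathcal S$ such that the maps
\[
T_i\times\sigma_i:A_i\times{\rm dom}(\sigma_i)\to A\times\mathcal S
\]
have reduced paths of every length whose vertices $(x,\mathsf s)$ all satisfy $\kappa(x)=\kappa(\mathsf s)$.
\end{proposition}
\begin{proof}
Put $\eps:=1/100$ and $\vartheta:=1+\eps$. Norms are taken in $L^1(A\times A)$. For small $t$ we have $(T_i)_*\mm\le\vartheta\mm$ and, by Corollary \ref{cor:tv},
\[
\|p_s\circ(T_i\times T_i)-p_s\|\le\eps\,\mm(A)\qquad\forall s\in(0,1].
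\]
Let $k(x,y):=p_s(x,y)\one_{\{\kappa(x)=\kappa(y)\}}$. We have $\|p_s\|\le\mm(A)$, and $\|k\|\to\mm(A)$ as $s\downarrow0$ by the strong continuity of the heat flow. Fix $s$ with $\|k\|\ge(1-\eps)\mm(A)$.

Take a finite partition $(B_a)$ of almost all of $A$ into sets of positive measure on which $\kappa$ is constant. Let $k_a(x)$ be the mean of $k(x,\cdot)$ on $B_a$, and put $\tilde k(x,y):=k_a(x)$ for $y\in B_a$. By martingale convergence we can choose the partition so that $\|\tilde k-k\|\le\eps\,\mm(A)$. Then $\|\tilde k\|\le\mm(A)$ and $\|\tilde k-p_s\|\le2\eps\,\mm(A)$. The integral of $p_s$ over $A_i\times A_i$ is at least $(1-3\eps)\mm(A)$. Therefore
\begin{equation}\label{eq:min}
\iint_{A_i\times A_i}\min\{\tilde k,\tilde k\circ(T_i\times T_i)\}\ge(1-3\eps-2\eps-\eps-2\vartheta^2\eps)\mm(A)\ge0.9\,\mm(A).
\end{equation}

The numbers $m^i_{ab}:=\mm(B_a\cap A_i\cap T_i^{-1}(B_b))$ satisfy $\sum_bm^i_{ab}\le\mm(B_a)$ and $\sum_am^i_{ab}\le\vartheta\mm(B_b)$. For $N\in\N$, let $\mathcal S$ be a disjoint union of sets $\mathcal S_a$ with $\lceil N\mm(B_a)\rceil$ elements. By these two inequalities there is a partial injection $\sigma_i$ which, for all $a,b$, sends exactly $\lfloor Nm^i_{ab}/\vartheta\rfloor$ elements of $\mathcal S_a$ to $\mathcal S_b$. For $\mathsf s\in\mathcal S_a$ let $k_{\mathsf s}:=k_a$, and let $\kappa(\mathsf s)$ be the value of $\kappa$ on $B_a$. Notice that $k_{\mathsf s}(x)>0$ implies $\kappa(x)=\kappa(\mathsf s)$. On $\mathcal V:=A\times\mathcal S$ define
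\[
\lambda:=\frac1N\sum_{\mathsf s\in\mathcal S}k_{\mathsf s}\,\mm|_A\otimes\delta_{\mathsf s},\qquad\nu_i:=\frac1N\sum_{\mathsf s\in{\rm dom}(\sigma_i)}\min\{k_{\mathsf s},k_{\sigma_i\mathsf s}\circ T_i\}\,\mm|_{A_i}\otimes\delta_{\mathsf s}.
\]
Then $\nu_i\le\lambda$ and $(T_i\times\sigma_i)_*\nu_i\le\vartheta\lambda$. As $N\to\infty$, $\lambda(\mathcal V)$ tends to $\|\tilde k\|$, and $\nu_i(\mathcal V)$ tends to $\vartheta^{-1}$ times the left side of \eqref{eq:min}. So for large $N$ Lemma \ref{le:paths} applies, with $E_i\subset A_i\times{\rm dom}(\sigma_i)$ the set where the minimum defining $\nu_i$ is positive.
\end{proof}

\subsection{A target which is not universally infinitesimally Hilbertian}
\begin{theorem}\label{thm:reg}
There are a compact metric space $\Y$, which is not universally infinitesimally Hilbertian, and a Lipschitz map $z:\Y\to\R^2$ with the following property.

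Let $\Omega$ be an open subset of an $\RCD(K,\infty)$ space, $Z_1,Z_2$ regular, $p\in(1,\infty)$ and $u\in\KS{Z_1}\cap\KS{Z_2}(\Omega,\Y)$. Then the vectors $Z_1(z\circ u)$ and $Z_2(z\circ u)$ are linearly dependent a.e. Moreover \eqref{eq:par} holds a.e.\ whenever $Z_1-Z_2$ is regular too.
\end{theorem}
The last requirement is the one under which all terms of \eqref{eq:par} are defined by means of Regular Lagrangian Flows.
\begin{proof}
\step{Predictable configurations} Let $\F$ be the free group on $a,b$, with unit $1$. It acts on $\Sigma:=\{1,\dots,5\}^\F$ by $(g\omega)(h):=\omega(g^{-1}h)$, preserving the uniform product measure $\beta$.

An \emph{automaton} $\mathfrak A$ is a finite directed multigraph with at most four arcs leaving each vertex, whose vertices have colours in $\{1,\dots,5\}$ and whose arcs have labels in $\F$. Let $\mathcal N_{\mathfrak A,n}$ be the set of $\omega\in\Sigma$ for which $\mathfrak A$ has a path $\mathsf s_0,\dots,\mathsf s_n$, with labels $g_1,\dots,g_n$, such that
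\begin{equation}\label{eq:pred}
\text{the elements $w_j:=g_j\cdots g_1$ are distinct and $(w_j\omega)(1)$ is the colour of $\mathsf s_j$,}\quad0\le j\le n.
\end{equation}
Here $w_0:=1$. These sets are closed and decrease with $n$, and $\beta(\mathcal N_{\mathfrak A,n})\le C_{\mathfrak A}(4/5)^n$. There are countably many automata. So the union $\mathcal N$ of all $\F$-translates of all the sets $\bigcap_n\mathcal N_{\mathfrak A,n}$ is $\beta$-null. For $k\ge1$ choose a compact set $\Sigma_k\subset\Sigma\setminus\mathcal N$ with $\beta(\Sigma\setminus\Sigma_k)\le4^{-k}/8$.

\step{The space} Let
\[
\sfC:=\{x\in[0,1]:{\rm dist}(x,2^{-k}\mathbb Z)\ge4^{-k}/8\ \ \forall k\ge1\},\qquad G:=(\sfC\times[0,1])\cup([0,1]\times\sfC).
\]
Then $\Leb^1(\sfC)\ge3/4$, and $G$ is compact and misses each lattice $2^{-k}\mathbb Z^2$. The \emph{tiles} of level $k$ are the squares $2^{-k}(n+[0,1)^2)$ with $n\in\mathbb Z^2$.

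A continuous path $c$ which misses $2^{-k}\mathbb Z^2$ has a \emph{crossing word} $\sfw_k(c)\in\F$. To define it, subdivide $c$ into pieces each contained in two adjacent tiles. For each piece record $a^{\pm1}$ if its end is in the tile to the right or left of its start, and $b^{\pm1}$ if it is in the tile above or below. Multiply these letters, putting later ones on the left. The result does not depend on the subdivision.

Let $\hat\Y:=G\times\Sigma^\N$, with points $(z,(\omega_k)_{k\ge1})$. The \emph{lifts} of a path $c$ in $G$ are the curves $t\mapsto(c_t,(\sfw_k(c|_{[0,t]})\omega_k)_k)$. For each $k$, cover $G$ by finitely many open squares $U$, each missing $2^{-k}\mathbb Z^2$ and contained in two adjacent tiles. Let $z_U$ be their centres, and take Lipschitz functions $\chi_U:\R^2\to[0,1]$, compactly supported in $U$, whose positivity sets cover $G$. Enumerate as $(\psi_j)$ all the functions
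\[
\chi_U(z)\,\one_B\big(\sfw_k([z,z_U])\,\omega_k\big),\qquad B\subset\Sigma\text{ clopen},
\]
extended by zero for $z\notin U$. Choose $\eps_j\to0$ positive and so small that the function $\eps_j\chi_U$ corresponding to $\psi_j$ is $1$-Lipschitz for the norm $\|\cdot\|_1$. Put
\[
\sfd_\Y(y,y'):=\max\Big\{\|z(y)-z(y')\|_1,\ \sup_j\eps_j|\psi_j(y)-\psi_j(y')|\Big\}.
\]
This is a distance on $\hat\Y$. A sequence $(z^n,\omega^n)$ converges to $(z,\omega)$ if and only if $z^n\to z$ and $\sfw_k([z^n,z])\omega_k^n\to\omega_k$ for each $k$. Hence $\hat\Y$ is compact. Since $\Sigma$ is totally disconnected, the continuous curves in $\hat\Y$ are exactly the lifts of paths in $G$. Along a lift of $c$, the factor $\one_B$ in $\psi_j$ is constant as long as $c$ stays in $U$. It follows that
\begin{equation}\label{eq:speed}
\text{the lifts of an absolutely continuous path $c$ have metric speed $\|c'\|_1$.}
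\end{equation}
We let $\Y$ be the closure of $\Y_0:=G\times\prod_k\Sigma_k$. At each point of $\Y$, the coordinate $\omega_k$ belongs to the compact set
\[
\Sigma_k':=\bigcup_{g\in\{1,a^{\pm1},b^{\pm1}\}}g\Sigma_k\ \subset\ \Sigma\setminus\mathcal N.
\]

\step{$\Y$ is not universally infinitesimally Hilbertian} Let $\mu$ be the restriction of $\Leb^2\otimes\beta^{\otimes\N}$ to $\Y_0$. Fix $z\in\sfC\times\sfC$ and consider the lift through $(z,\omega)$ of the segment $[0,1]\times\{z_2\}$. Its $k$-th coordinate runs through at most $2^k+1$ translates of $\omega_k$. So it stays in $\Y_0$ except for a set of $\omega$'s of measure at most $\sum_k(2^k+1)4^{-k}/8=1/6$. The same holds for $\{z_1\}\times[0,1]$. Hence a set $\Y_1$ of positive measure is covered both by horizontal and by vertical lifts contained in $\Y_0$.

By the invariance of $\beta$, the measure $\mu$ on the union of either family is a superposition of the length measures of its curves. Applying \eqref{eq:dens} along almost every curve, we see that $|Df|$ bounds the derivative of a Lipschitz function $f$ along both families. The four functions $z_1,z_2,z_1\pm z_2$ are $1$-Lipschitz, so they all have $|Df|=1$ a.e.\ on $\Y_1$. This violates the parallelogram rule.

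\step{Maps of rank two give automata} By Proposition \ref{prop:link} the vectors $V_i:=Z_i(z\circ u)\in L^p(\Omega,\R^2)$ are defined. Suppose that they are independent on a set of positive measure. Pick an independent pair $(v_1,v_2)$ in the essential range of $(V_1,V_2)$, and put $v_{-i}:=-v_i$. Let $\eta>0$ be small, depending only on $v_1,v_2$ as specified below. Let $A$ be a well contained set of positive measure on which $|V_i-v_i|<\eta$ for $i=1,2$.

Let $t$ be small and $T_i:=\Fl_t^{Z_i}$. For a.e.\ $x\in A$, the map $u$ along the flow of $Z_i$ gives a continuous curve in $\Y$ from $u(x)$ to $u(T_ix)$. By \eqref{eq:ftc} its projection $c^{i,x}:[0,t]\to G$ has velocity $V_i(\Fl_r^{Z_i}(x))$. We now use the continuity in $r$ of $V_i\circ\Fl^{Z_i}_r$ and of $\one_A\circ\Fl_r^{Z_i}$. It allows us to fix $t$, small enough for Proposition \ref{prop:fin}, such that outside a subset of $A$ of measure $\mm(A)/200$
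\begin{equation}\label{eq:straight}
T_ix\in A\qquad\text{and}\qquad|c_r^{i,x}-c_0^{i,x}-rv_i|\le2\eta t\quad\forall r\in[0,t].
\end{equation}
Fix $k$ with $2^{-k}\le\eta t$ and put $g^i(x):=\sfw_k(c^{i,x})$. Since continuous curves are lifts,
\begin{equation}\label{eq:equiv}
\omega_k(u(T_ix))=g^i(x)\,\omega_k(u(x)).
\end{equation}
Choose a Borel set $A_i\subset A$, with $\mm(A\setminus A_i)\le\mm(A)/100$, on which \eqref{eq:straight} and \eqref{eq:equiv} hold at every point and $g^i$ takes finitely many values. Redefine $g^i:=1$ on $A\setminus A_i$. Apply Proposition \ref{prop:fin} to
\[
\kappa(x):=\big(\omega_k(u(x))(1),\ g^1(x),\ g^2(x)\big).
\]
Through $\kappa$, each $\mathsf s\in\mathcal S$ gets a colour and two elements $g^i(\mathsf s)$. Let $\mathfrak A$ be the automaton on $\mathcal S$ with arcs $\mathsf s\to\sigma_i\mathsf s$ labelled $g^i(\mathsf s)$ and arcs $\sigma_i\mathsf s\to\mathsf s$ labelled $g^i(\mathsf s)^{-1}$. At most four arcs leave each vertex, because the $\sigma_i$ are injective.

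Take a reduced path $(x_j,\mathsf s_j)_{0\le j\le n}$ given by the proposition, with letters $l_1,\dots,l_n$. Let $g_j$ be the labels of the corresponding arcs of $\mathfrak A$, $w_j:=g_j\cdots g_1$ and $\omega:=\omega_k(u(x_0))\in\Sigma_k'$. By \eqref{eq:equiv} we have $w_j\omega=\omega_k(u(x_j))$, so $(w_j\omega)(1)$ is the colour of $\mathsf s_j$.

\step{The $w_j$ are distinct} Put $z^j:=z(u(x_j))$. The element $g_j$ is the crossing word of a path $c_j$ from $z^{j-1}$ to $z^j$. By \eqref{eq:straight}, this path stays within $4\eta t$ of both half-lines $z^{j-1}+\R_+v_{l_j}$ and $z^j-\R_+v_{l_j}$, and $|z^j-z^{j-1}|\ge t|v_{l_j}|-2\eta t$.

To $w\in\F$ associate the tile $R(w)$ obtained from the one containing $z^0$ by the translation $2^{-k}\bar w$, where $\bar w\in\mathbb Z^2$ is the abelianization of $w$. Thus $z^j\in R(w_j)$. The letters recorded along $c_j$ trace a walk from $w_{j-1}$ to $w_j$ in the Cayley tree of $\F$. This walk contains the geodesic $[w_{j-1},w_j]$. So $c_j$ meets $R(w)$ for every vertex $w$ of this geodesic.

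Let $w$ belong to the overlap $[w_{j-1},w_j]\cap[w_j,w_{j+1}]$. Then $R(w)$ lies within $6\eta t$ of both $z^j-\R_+v_{l_j}$ and $z^j+\R_+v_{l_{j+1}}$. These half-lines are distinct, since $l_{j+1}\ne-l_j$ and $v_1,v_2$ are independent. Hence $R(w)$ lies within $C\eta t$ of $z^j$, where $C=C(v_1,v_2)\ge2$.

We choose $\eta$ so that $(2C+2)\eta<\min_i|v_i|$. Then the overlaps at the two ends of each geodesic $[w_{j-1},w_j]$ are disjoint, and neither is the whole geodesic. Cancelling the overlaps in any chain of consecutive geodesics therefore leaves a non-trivial path without backtracking. As we are in a tree, the $w_j$ are distinct.

\step{Conclusion} We have checked \eqref{eq:pred}, so $\Sigma_k'\cap\mathcal N_{\mathfrak A,n}\ne\emptyset$ for every $n$. By compactness $\Sigma_k'$ meets $\mathcal N$, a contradiction. Thus $V_1,V_2$ are linearly dependent a.e.

Finally, let $Z$ be a regular linear combination of $Z_1,Z_2$. By Proposition \ref{prop:link} we have $u\in\KS Z(\Omega,\Y)$. The speed of $u$ along the flow of $Z$ is $|\d u(Z)|\circ\Fl_r$. By \eqref{eq:ftc} and \eqref{eq:speed} it is also $\|Z(z\circ u)\|_1\circ\Fl_r$. Letting $r\downarrow0$ gives $|\d u(Z)|=\|Z(z\circ u)\|_1$. The four terms of \eqref{eq:par} are therefore the squared norms of $V_1\pm V_2$, $V_1$ and $V_2$. At a.e.\ point these vectors lie on one line, and \eqref{eq:par} follows.
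\end{proof}

\end{document}
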